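\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cyc}{\mathit{dg}\mathcal{C}\mathit{yc}\mathcal{O}\mathit{p}}
\newcommand{\Pair}{\mathit{dgpt}\mathcal{P}\mathit{air}}
\newcommand{\HCyc}{\mathcal{C}\mathit{yc}\mathcal{H}\mathit{opf}\mathcal{O}\mathit{p}^c}
\newcommand{\HPair}{\mathit{pt}\mathcal{H}\mathit{opf}\mathcal{P}\mathit{air}^c}
\newcommand{\Free}{\mathbb{F}_{cyc}}

\begin{document}
\title{Recovering cyclic operads from modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Willwacher's theorem that the functor from cyclic dg operads to operads with a pointed right module is homotopically fully faithful. The proof constructs an inverse on the essential image as an explicit mapping cone. It also yields the versions for dg cooperads and dg Hopf cooperads.
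\end{abstract}
\maketitle

\section{Introduction}

Consider an augmented cyclic dg operad $P$. Reading one leg of each operation as the output gives an ordinary operad $P^{nc}$, and reading all legs as inputs gives a right $P^{nc}$-module $P^{mod}$. The unit and the augmentation of $P$ make this module pointed, so that there is a functor
\[
F\colon \Cyc\to\Pair,\qquad F(P)=(P^{nc},P^{mod}),
\]
to the category of augmented dg operads equipped with a pointed right module. We give a short proof of the following result.

\begin{thm}[{Willwacher \cite[Theorem 1.1]{W}}]\label{thm:dg}
The functor $F$ is right Quillen. If $G$ denotes its left adjoint, then the derived counit
\[
LG(RF(P))\to P
\]
is a weak equivalence for every augmented cyclic dg operad $P$.
\end{thm}

Our argument dualizes to dg cooperads (Theorem \ref{thm:dgc}), and hence also gives the form of the result used in rational homotopy theory.

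\begin{thm}[{Willwacher \cite[Theorem 1.3]{W}}]\label{thm:Hopf}
The functor $F\colon \HCyc\to\HPair$ from cyclic dg Hopf cooperads to pointed Hopf pairs is left Quillen. If $G$ denotes its right adjoint, then the derived unit
\[
C\to RG(LF(C))
\]
is a weak equivalence for every cofibrant cyclic dg Hopf cooperad $C$.
\end{thm}

The original proof evaluates $G$ on a bar-cobar resolution, and compares the module and cyclic bar constructions by spectral sequences. Arakawa, Carmona and Pratali \cite[section 6]{ACP} have since proved full faithfulness, and identified the essential image, in any symmetric monoidal $\infty$-category. They show that the colored operad governing cyclic operads is an $\infty$-operadic localization of the one governing pointed modules, using their theory of the relative dendroidal Rezk nerve. A description of cyclic $\infty$-operads by dualizing right modules appears in \cite[section 4.3]{S}.

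We instead write down the cyclic operad that belongs to a pair $(Q,M)$. A cyclic operation can be read as an ordinary operation with any of its legs as the output. We therefore take one element of $Q$ for each choice of output, together with homotopies between the images of these elements in $M$. In a cochain complex homotopies are concatenated by adding them. Since addition is strictly associative, the result is a strict cyclic operad $J(Q,M)$. Its properties are as follows.

\begin{prop}\label{prop:inverse}
There are functors $J\colon\Pair\to\Cyc$ and $Z\colon\Pair\to\Pair$ that preserve quasi-isomorphisms, and natural morphisms
\[
P\xrightarrow{\ \eta\ }JF(P),\qquad\quad
FJ(X)\xleftarrow{\ \alpha\ }Z(X)\xrightarrow{\ \beta\ }X,\qquad\quad
F(P)\xrightarrow{\ \iota\ }ZF(P),
\]
such that $\eta$ and $\alpha$ are quasi-isomorphisms, $\alpha\iota=F(\eta)$ and $\beta\iota=\id$.
\end{prop}

Theorem \ref{thm:dg} is a formal consequence, see section \ref{sec:proof}. The proof of the proposition rests on one identity, equation \eqref{equ:key} below, and on the acyclicity of the cone of an identity map. It needs no resolutions, complexes of trees, spectral sequences or higher categories. It does use additivity, and so does not reach the non-linear settings covered by \cite{ACP}.

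Two ingredients of $J$ have appeared before. The cyclic operad $A$ of section \ref{sec:aux} is the value on $Q$ of the right adjoint of $P\mapsto P^{nc}$, found by Templeton \cite{T} and again by Ward \cite{Wa}; see Drummond-Cole and Hackney \cite{DCH}. The representation $\Q^S/\Q$ that indexes our homotopies is, up to a degree shift, dual to the auxiliary sequence $Y$ of \cite[section 3.3]{W}. The idea of reducing the Hopf case to the dg case is also taken from \cite{W}.

\section{Prerequisites}

\subsection{Conventions}
We work with cochain complexes over $\Q$. As in \cite{W}, operads and modules are non-positively graded, while cooperads and comodules are non-negatively graded and conilpotent. Koszul signs are not written: our formulas are identities between multilinear maps, and a reordering of graded symbols stands for the symmetry isomorphism.

Operations are indexed by finite sets, and all structure maps are equivariant for bijections. An operad has components $Q(S)$ for $|S|\geq 1$. A cyclic operad has components $P((S))$, and a right module has components $M(S)$, for $|S|\geq 2$ (but see Remark \ref{rem:arity}). Two legs that are joined by a composition carry the same label, and all other labels are distinct.

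\subsection{Cyclic operads and pointed pairs}\label{sec:pairs}
We replace augmented objects by their augmentation ideals. An object of $\Cyc$ is then a non-unital cyclic dg operad. It has compositions
\[
\circ_e\colon P((S))\otimes P((T))\to P(((S\cup T)\setminus e)),\qquad S\cap T=\{e\},
\]
which satisfy
\begin{equation}\label{equ:cyc}
x\circ_e y=y\circ_e x,\qquad\qquad (x\circ_e y)\circ_f z=x\circ_e(y\circ_f z)\quad\text{for $f$ a leg of $y$,}
\end{equation}
see \cite[Definition 3.2]{O} or \cite[section 2]{DCH}. The axioms for a right module $M$ over a non-unital operad $Q$ are
\begin{equation}\label{equ:mod}
(m\circ_e p)\circ_f q=
\begin{cases}
m\circ_e(p\circ_f q)&\text{for $f$ an input of $p$,}\\
(m\circ_f q)\circ_e p&\text{for $f$ an input of $m$.}
\end{cases}
\end{equation}
The axioms for $Q$ itself are the same equations with $m\in Q$.

A pointed pair in the sense of \cite{W} is a pair $(Q^+,M^+)$ of a unital operad and a right module, together with morphisms $(\Q 1,\Q m_1)\to(Q^+,M^+)\to(\Q 1,\Q m_1)$ whose composite is the identity. Here $\Q 1$ is the unit operad, and $m_1$ is an $S_2$-invariant element of arity $2$ and degree $0$. Taking kernels we get $Q^+=\Q 1\oplus Q$ and $M^+=\Q m_1\oplus M$, with $M$ a right module over the non-unital operad $Q$. The only remaining datum is the action of $Q$ on $m_1$. We record it as the chain maps
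\[
\phi_i\colon Q(S\setminus i)\to M(S),\qquad \phi_i(q)=m_1\circ_j q\quad\text{with } m_1\in M^+(\{i,j\}).
\]
The two axioms \eqref{equ:mod} for $m=m_1$ read
\begin{equation}\label{equ:phi}
\phi_i(p\circ_e q)=\phi_i(p)\circ_e q,\qquad\qquad \phi_e(p)\circ_e q=\phi_e(q)\circ_e p.
\end{equation}
Thus $\Pair$ is equivalent to the category of triples $X=(Q,M,\phi)$ satisfying \eqref{equ:phi}. In these terms
\[
F(P)=(P^{nc},P^{mod},\id),\qquad P^{nc}(S\setminus i)=P((S))=P^{mod}(S).
\]

\subsection{Square-zero extensions}\label{sec:sqzero}
Let $P$ be a non-unital cyclic operad and $W$ a right $P^{nc}$-module. Extend the composition and the action to $P\oplus W$ by setting $x\circ_e w=w\circ_e x$ and $w\circ_e w'=0$ for $x\in P$ and $w,w'\in W$. This defines a non-unital cyclic operad $P\ltimes W$. Indeed, associativity in \eqref{equ:cyc} only has to be checked when exactly one argument lies in $W$. If this argument is $x$ or $z$ we get the first line of \eqref{equ:mod}, and if it is $y$ we get the second.

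\subsection{Model categories}\label{sec:model}
The theorems refer to the model structures set up in \cite[section 2.3]{W}, which go back to \cite{BM,F}. We only use the following parts of their definition.
\begin{itemize}
\item In all cases, weak equivalence means arity-wise quasi-isomorphism.
\item In $\Cyc$ and $\Pair$, a morphism is a fibration if and only if it is surjective in negative degrees.
\item In the cooperadic categories $\Cyc^c$ and $\Pair^c$, a morphism is a cofibration if and only if it is injective in positive degrees.
\item A morphism of Hopf objects is a fibration if and only if it is one after forgetting the commutative products.
\end{itemize}

A Quillen adjunction induces an adjunction of homotopy categories, whose unit and counit are the derived unit and counit \cite[section 1.3]{H}. A morphism is a weak equivalence exactly when it is invertible in the homotopy category \cite[Theorem 1.2.10]{H}. Hence the derived counit (resp.\ unit) is a weak equivalence on all objects if and only if the derived right (resp.\ left) adjoint is fully faithful as a functor between the ordinary homotopy categories.

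\section{The inverse construction}\label{sec:inverse}

Fix a pointed pair $X=(Q,M,\phi)$. All constructions in this section are functorial in $X$. We temporarily allow complexes concentrated in degrees $\leq 1$, and truncate at the end.

\subsection{Auxiliary sequences}\label{sec:aux}
For $|S|\geq 2$ define
\[
A((S))=\bigoplus_{i\in S}Q(S\setminus i),\qquad V(S)=\bigoplus_{i\in S}M(S),\qquad
\theta\colon A((S))\to V(S),\quad (\theta x)_i=\phi_i(x_i).
\]
We regard $M\subset V$ as the constant families. For $v\in V(S)$ and $i\in S$ we write $[v]$ for the class of $v$ in $V/M$, and
\[
v^{i}=v-v_i
\]
for the unique representative of $[v]$ whose $i$-th component is zero. For $x\in A((S))$, $u\in V(S)$ and $y\in A((T))$, with $S\cap T=\{e\}$, set
\[
(x\circ_e y)_i=\begin{cases}x_i\circ_e y_e& i\in S\setminus e,\\ y_i\circ_e x_e& i\in T\setminus e,\end{cases}
\qquad\qquad
(u\circ_e y)_i=\begin{cases}u_i\circ_e y_e& i\in S\setminus e,\\ u_e\circ_e y_e& i\in T\setminus e.\end{cases}
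\]

\begin{lemma}\label{lem:aux}
These operations make $A$ a non-unital cyclic dg operad and $V$ a right $A^{nc}$-module with submodule $M$. Furthermore,
\begin{equation}\label{equ:key}
\theta(x\circ_e y)=(\theta x)\circ_e y+(\theta y)^{e}\circ_e x.
\end{equation}
\end{lemma}

\begin{proof}
The composition in $A$ is commutative by definition. The $i$-th components of $(x\circ_e y)\circ_f z$ and $x\circ_e(y\circ_f z)$ are
\begin{align*}
&(x_i\circ_e y_e)\circ_f z_f&&\text{and}&&x_i\circ_e(y_e\circ_f z_f)&&\text{for $i$ a leg of $x$,}\\
&(y_i\circ_e x_e)\circ_f z_f&&\text{and}&&(y_i\circ_f z_f)\circ_e x_e&&\text{for $i$ a leg of $y$,}\\
&z_i\circ_f(y_f\circ_e x_e)&&\text{and}&&(z_i\circ_f y_f)\circ_e x_e&&\text{for $i$ a leg of $z$.}
\end{align*}
They agree because $Q$ is an operad.

The $i$-th component of either axiom \eqref{equ:mod} for $u\in V$ and $y,z\in A$ is the same axiom for $u_j\in M$ and $y_e,z_f\in Q$. Here $j=i$ if $i$ is a leg of $u$, and otherwise $j$ is the leg of $u$ through which $i$ is attached. So $V$ is a module, and the action visibly preserves constant families.

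Finally we compare components in \eqref{equ:key}, using the first equation of \eqref{equ:phi} on the left-hand side. For $i\in S\setminus e$ both sides equal $\phi_i(x_i)\circ_e y_e$, since the $e$-th component of $(\theta y)^e$ is zero. For $i\in T\setminus e$ the left-hand side is $\phi_i(y_i)\circ_e x_e$, and the right-hand side is
\[
\phi_e(x_e)\circ_e y_e+\phi_i(y_i)\circ_e x_e-\phi_e(y_e)\circ_e x_e.
\]
The outer terms cancel by the second equation of \eqref{equ:phi}.
\end{proof}

\subsection{A cyclic operad and a pointed module}
Let $t$ be a symbol of degree $+1$. For a module $W$ let $tW$ be the shifted module, with $(tw)\circ_e y=t(w\circ_e y)$ and $d(tw)=-t\,dw$. By section \ref{sec:sqzero} we have cyclic dg operads and a projection
\[
\rho\colon\ B:=A\ltimes tV\ \longrightarrow\ E:=A\ltimes t(V/M).
\]
Given an output leg $i\in S$, define maps $\pi_i\colon E((S))\to Q(S\setminus i)$ and $\sigma_i\colon E((S))\to B((S))$ by
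\[
\pi_i(y+t[v])=y_i,\qquad\qquad \sigma_i(y+t[v])=y+tv^i.
\]

\begin{lemma}
These maps are morphisms of operads $\pi\colon E^{nc}\to Q$ and $\sigma\colon E^{nc}\to B^{nc}$.
\end{lemma}

\begin{proof}
For $\pi$ this is the first line in the definition of the composition of $A$. The map $\sigma_i$ is inverse to the restriction of $\rho$ to the elements whose $V$-part vanishes at the output $i$. So it suffices to see that such elements are closed under composition in $B^{nc}$. The $V$-part of $(x+tu)\circ_e(y+tv)$ is $u\circ_e y+v\circ_e x$. Its component at a leg $i\neq e$ of the first factor is $u_i\circ_e y_e+v_e\circ_e x_e$, which is zero if $u_i=0$ and $v_e=0$.
\end{proof}

Now restrict the module $M$ along $\pi$ and the module $B^{mod}$ along $\sigma$, and take the direct sum. This gives a right $E^{nc}$-module $N=M\oplus B^{mod}$, which we equip with maps $\psi_i\colon E((S))\to N(S)$:
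\[
(m+b)\circ_e r=m\circ_e\pi_e(r)+b\circ_e\sigma_e(r),\qquad\qquad \psi_i(r)=\phi_i\pi_i(r)+\sigma_i(r).
\]
The equations \eqref{equ:phi} hold for $\psi$ because they hold in $X$ and in $F(B)$. Hence $(E^{nc},N,\psi)$ is a pointed pair. There are morphisms of pointed pairs
\begin{equation}\label{equ:zigzag}
F(E)\xleftarrow{\ \alpha\ }(E^{nc},N,\psi)\xrightarrow{\ \beta\ }X.
\end{equation}
On operads they are $\id$ and $\pi$, and on modules they are $\alpha(m+b)=\rho(b)$ and $\beta(m+b)=m$. For $\alpha$ we use here that $\rho\sigma_i=\id$.

\subsection{Twisting the differential}
So far $N$ and $E$ carry the differential $d$ induced from $X$. Define maps of degree $+1$ on $N$ and on $E$ by
\[
\delta(m+x+tu)=t(\theta x-m),\qquad\qquad \delta(y+t[v])=t[\theta y],
\]
where $m\in M$, $x,y\in A$ and $u,v\in V$.

\begin{lemma}\label{lem:twist}
With the differential $d+\delta$, the object $E$ is a cyclic dg operad, and \eqref{equ:zigzag} is a diagram of pointed dg pairs.
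\end{lemma}

\begin{proof}
We have $\delta^2=0$, and $d\delta+\delta d=0$ because $\theta$ is a chain map. The formulas also give $\alpha\delta=\delta\alpha$, $\beta\delta=0$ and $\pi_i\delta=0$. Let $n=m+x+tu\in N$ and $r=y+t[v]\in E$. Then
\[
\delta\psi_i(r)=t(\theta y-\phi_i(y_i))=t(\theta y)^i=\psi_i(\delta r).
\]
Modulo $tV$ we have $n\circ_e r=m\circ_e y+x\circ_e y$. Hence by \eqref{equ:key}
\[
\delta(n\circ_e r)=t\big(\theta(x\circ_e y)-m\circ_e y\big)
=t(\theta x-m)\circ_e y+x\circ_e t(\theta y)^e
=(\delta n)\circ_e r+n\circ_e(\delta r).
\]
This is the Leibniz rule for $N$; its Koszul sign comes from moving $t$ past $x$. Applying the surjection $\alpha\colon N\to E$ gives the Leibniz rule for $E$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:inverse}}
From now on $E$ and $N$ carry the differential $d+\delta$. They are the shifted mapping cones of natural maps $A\to V/M$ and $M\oplus A\to V$. In each arity, the sources and targets of these maps are finite direct sums of components of $X$. Hence $E$ and $N$ send quasi-isomorphisms of pairs to quasi-isomorphisms.

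The kernel of the surjection $\alpha\colon N\to E$ is $M\oplus tM$, with $\delta m=-tm$. This is the shifted cone of an isomorphism, so $\alpha$ is a quasi-isomorphism.

Now let $X=F(P)$. Then $A((S))=P((S))^S=V(S)$ and $\theta=\id$. The diagonal $\Delta\colon P\to A$ is a morphism of cyclic operads. In $E$ we have $\delta\Delta=0$, since constant families vanish in $V/M$. So $\Delta$ defines an injective morphism of cyclic dg operads $\eta\colon P\to E$. Its cokernel is $V/M\oplus t(V/M)$, with $\delta[v]=t[v]$. This is again acyclic, so $\eta$ is a quasi-isomorphism.

The element $\psi_i\eta(p)=p+\Delta p\in M\oplus A$ does not depend on $i$. We may therefore define $\iota\colon F(P)\to(E^{nc},N,\psi)$ to be $\eta$ on operads and $\psi_i\eta$ on modules. It is an equivariant chain map and respects the pointings by construction. It respects the action $\circ_e$ by the first equation of \eqref{equ:phi} for $\psi$, applied with any $i\neq e$. Clearly $\alpha\iota=F(\eta)$ and $\beta\iota=\id$.

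It remains to return to non-positive degrees. For a complex $W$ let $\tau W\subset W$ be spanned by the elements of negative degree and the cocycles of degree zero. A chain map $W\otimes W'\to W''$ sends $\tau W\otimes\tau W'$ into $\tau W''$, so $\tau$ acts on cyclic operads and on pointed pairs. It commutes with $F$, preserves quasi-isomorphisms, and leaves $P$ and $X$ unchanged. Hence
\[
J(X)=\tau E,\qquad\qquad Z(X)=\tau(E^{nc},N,\psi),
\]
with the restrictions of $\eta$, $\alpha$, $\beta$ and $\iota$, have the required properties.
\hfill\qed

\section{The adjunctions}

\subsection{The left adjoint $G$}\label{sec:G}
Let $X=(Q,M,\phi)$. A morphism $X\to F(P)$ has an operad part $h$ and a module part $g$, and compatibility with the pointings says that $h=g\phi$. The condition that $g$ be a module map then reads
\begin{equation}\label{equ:G}
g(m\circ_e q)=g(m)\circ_e g(\phi_e(q)).
\end{equation}
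By the first equation of \eqref{equ:phi}, this already implies that $g\phi$ is a morphism of operads. So morphisms $X\to F(P)$ are the same as equivariant chain maps $g\colon M\to P$ satisfying \eqref{equ:G}. It follows that $F$ has a left adjoint: $G(X)$ is the non-unital cyclic dg operad generated by a copy $g(M)$ of the sequence $M$, subject to the relations \eqref{equ:G}.

\subsection{Proof of Theorem \ref{thm:dg}}\label{sec:proof}
The functor $F$ does not change the underlying complexes. It hence preserves fibrations and all weak equivalences, and in particular it is right Quillen. By section \ref{sec:model} we have to show that $F$ is fully faithful on homotopy categories.

The functors and morphisms of Proposition \ref{prop:inverse} descend to the homotopy categories. There $\eta\colon\id\to JF$ is an isomorphism, so $F$ is faithful. Moreover, $\varepsilon=\beta\alpha^{-1}\colon FJ\to\id$ is a natural transformation with
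\[
\varepsilon_{F(P)}\circ F(\eta_P)=\beta\alpha^{-1}\alpha\iota=\id,
\]
that is, $\varepsilon_{F(P)}=F(\eta_P^{-1})$. For any morphism $k\colon F(P)\to F(P')$ in the homotopy category, naturality of $\varepsilon$ now gives
\[
k=\varepsilon_{F(P')}\circ FJ(k)\circ\varepsilon_{F(P)}^{-1}=F\big(\eta_{P'}^{-1}\circ J(k)\circ\eta_P\big).
\]
So $F$ is full.
\hfill\qed

\begin{rem}
The construction also gives the essential image, cf.\ \cite{ACP}: a pair $X$ is weakly equivalent to some $F(P)$ if and only if the maps $\phi_i$ are quasi-isomorphisms. The condition is necessary, since it holds for $F(P)$ and is invariant under weak equivalence. Conversely, it implies that the kernel of $\beta\colon N\to M$, which is the shifted cone of $\theta$, is acyclic. The map $\psi_i$ is a quasi-isomorphism, being a section of $\alpha$. Since $\phi_i\pi_i=\beta\psi_i$, so is $\pi_i$. Hence $FJ(X)\leftarrow Z(X)\to X$ is a zigzag of weak equivalences.
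\end{rem}

\begin{rem}\label{rem:arity}
Theorem \ref{thm:dg} remains true if modules may have a component of arity one, with $P^{mod}(1)=0$. One defines $J$ and $Z$ using the submodule of elements of arity $\geq 2$, and sets $g=0$ on $M(1)$ in \eqref{equ:G}. The proof is otherwise unchanged.
\end{rem}

\subsection{Dg cooperads}
Let $\Cyc^c$ be the category of coaugmented conilpotent cyclic dg cooperads, and $\Pair^c$ the corresponding category of pointed pairs. Dually to section \ref{sec:pairs}, such a pair is a triple $X=(Q,M,\phi)$ of a non-counital cooperad, a right comodule and maps $\phi_i\colon M(S)\to Q(S\setminus i)$. We write $\Delta_e$ for the cocompositions and coactions.

\begin{thm}[{Willwacher \cite[section 4.5]{W}}]\label{thm:dgc}
The functor $F\colon\Cyc^c\to\Pair^c$ is left Quillen, and the derived unit of the adjunction is a weak equivalence on every object.
\end{thm}

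\begin{proof}
Dually to section \ref{sec:G}, a morphism $F(C)\to X$ is an equivariant chain map $g\colon C\to M$ such that $\Delta_e g=(g\otimes\phi_e g)\Delta_e$. Let $\Free^c(M)$ be the cofree conilpotent cyclic dg cooperad on $M$. Let $G(X)$ be the sum of all its cyclic dg subcooperads on which the projection to $M$ satisfies this equation. The image of a cooperad morphism is a subcooperad. Hence $g$ satisfies the equation if and only if the associated morphism $C\to\Free^c(M)$ lands in $G(X)$, and $G$ is right adjoint to $F$. Since $F$ preserves cofibrations and weak equivalences, it is left Quillen.

The constructions of section \ref{sec:inverse} use only the structure maps of $X$, finite direct sums, shifts, the split quotient $V/M$, and the kernel defining $\tau$. All complexes there are bounded above, so their tensor products are finite sums in each degree. The statements on quasi-isomorphisms follow from long exact sequences. Thus Proposition \ref{prop:inverse} holds, with the same proof, for non-positively graded complexes in any $\Q$-linear abelian category with a bilinear symmetric monoidal product. We apply it to the opposite of the category of vector spaces. This gives the proposition, with all arrows reversed, for non-negatively graded cooperads and pairs.

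We must check that $J$ and $Z$ preserve conilpotence. This is the condition that on each element the reduced cocompositions and coactions along all but finitely many trees vanish \cite[section 1]{F}. Equivalently, each element is annihilated by all composites of maps $\Delta_e$ and $\phi_i$ that contain sufficiently many maps $\Delta_e$. Before truncation, each component of $J(X)$ and $Z(X)$ is a finite direct sum of shifted components of $X$. In these decompositions the matrix entries of $\Delta_e$ are, up to the order of the tensor factors, linear combinations of the maps $\Delta_e$ of $X$. The entries of $\psi_i$ are multiples of identities and of $\phi_i$. So the condition is inherited from $X$. It is preserved by the truncation, which is now a quotient.

The argument of section \ref{sec:proof}, read in the opposite categories, shows that $F$ is fully faithful on homotopy categories. We conclude by section \ref{sec:model}.
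\end{proof}

\subsection{Proof of Theorem \ref{thm:Hopf}}
Here we restore the counits and the element $m_1$. The arity-wise tensor product $\boxtimes$ makes $\Cyc^c$ and $\Pair^c$ symmetric monoidal categories, with unit objects equal to $\Q$ in every arity. To see that $\boxtimes$ preserves conilpotence, consider a nonzero term of a reduced tree-wise cocomposition or coaction of $c\otimes c'$. Each unary cooperad vertex is decorated by the coaugmentation coideal in at least one of the two factors. By the counit axiom and conilpotence of $c$ and $c'$, the number of such vertices is bounded. The number of the other vertices is bounded by the arity.

The commutative monoids for $\boxtimes$ are precisely the objects of $\HCyc$ and $\HPair$, the coaugmentations being given by the algebra units. The functor $F$ is strong symmetric monoidal. The right adjoint of such a functor is lax symmetric monoidal, with monoidal unit and counit \cite{K}. Hence the adjunction of Theorem \ref{thm:dgc} lifts to commutative monoids, with the same underlying functors. Explicitly, the product on $G(X)$ is adjoint to
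\[
F(G(X)\boxtimes G(X))=FG(X)\boxtimes FG(X)\to X\boxtimes X\to X.
\]
Fibrations and weak equivalences of Hopf objects are detected on the underlying dg objects, so the lifted functor $G$ is still right Quillen.

Let $C$ be a cofibrant cyclic dg Hopf cooperad and $F(C)\to X$ a fibrant replacement in $\HPair$. The derived unit is the adjoint morphism $C\to G(X)$. After forgetting the products, $F(C)\to X$ is a fibrant replacement in $\Pair^c$, and $C$ is cofibrant, as is every object of $\Cyc^c$. So $C\to G(X)$ is also the derived unit of Theorem \ref{thm:dgc}, and hence a weak equivalence.
\hfill\qed

\end{document}
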